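# Spatial Moran models: the well-mixed population is the last to tunnel and the first to fix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the multistage Moran model on an arbitrary regular graph, or with any symmetric dispersal kernel, to a well-mixed population of the same size. For small and equal neutral mutation rates, the waiting time for two mutations is stochastically largest in the well-mixed population, for every regular graph and every population size. Under an explicit condition on the second mutation rate, this also holds for all symmetric kernels and for deleterious intermediates. For $k$ neutral mutations with a common small rate, it holds asymptotically in every regime. In the other direction, for every fitness, the well-mixed population minimizes all moments of the fixation time. It follows that the complete graph is the unique regular graph of its size with the smallest mean coalescence time.

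## 1. Introduction

Many cancers begin when one cell has collected several specific mutations. The standard example is the loss of both copies of a tumor suppressor gene. In the usual model there are $N$ cells, initially of type 0, and a cell of type $i$ becomes type $i+1$ at rate $u_{i+1}$. Types 0 and 1 have fitnesses 1 and $\lambda$, and $\tau_k$ is the first time a type $k$ appears. Since tissues are not well mixed, one would like to know what the arrangement of the cells does to $\tau_k$.

We first recall what is known. Take a well-mixed population with $\lambda=1$ and $u_2^{-1/2}\ll N\ll 1/u_1$. Then $\tau_2$ is asymptotically exponential with rate $Nu_1u_2^{1/2}$ [16]. The second mutation occurs before the first has fixed, which is called stochastic tunneling. Durrett, Schmidt and Schweinsberg [6] treated $\tau_k$, and Schweinsberg [18] found all of its limit laws for equal mutation rates.

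On the $d$-dimensional torus, Komarova [10] ($d=1$) and Durrett and Moseley [5] ($d\ge2$) found that the factor $u_2^{1/2}$ becomes
$$
\gamma_1u_2^{1/3}\quad(d=1),\qquad \gamma_2u_2^{1/2}\log^{1/2}(1/u_2)\quad(d=2),\qquad \gamma_du_2^{1/2}\quad(d\ge3),
$$
with $\gamma_d>1$ for $d\ge 3$. In each case space shortens the wait. Lattices, subdivided populations and networks have also been studied by approximation and simulation [1, 11, 12]. For advantageous mutations see [4, 7].

For fixation, the evidence points the other way. All regular graphs have the same fixation probability, by the isothermal theorem [14], but computations indicate that structure makes fixation slower [8, 9, 19]. The general lower bounds in [3, 19] have the order of magnitude of the well-mixed value, but do not reach that value.

We will show that both effects hold for every symmetric geometry and have a common cause.

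Let $V$ be a set of $N\ge4$ sites and let $c(x,y)$ be a symmetric stochastic matrix on $V$. The cell at $x$ divides at a rate equal to its fitness, and its offspring replaces the cell at $y$ with probability $c(x,y)$. On a simple $D$-regular graph, $c(x,y)=1/D$ for neighbors. This includes the biased voter model on the torus used in [5]. We allow $c(x,x)>0$, so tissues with a boundary are also covered. The well-mixed model has $\bar c(x,y)=1/(N-1)$ for $x\neq y$, and a bar will always refer to it.

**Theorem 1.** *Let $0<\lambda\le1$ and $u_1,u_2>0$. Then*
$$
P(\tau_2>t)\le \bar P(\tau_2>t)\qquad\text{for all }t\ge0 \tag{1}
$$
*under either of the following conditions.*

*(i) $(N-1)u_2\le2\lambda$.*

*(ii) $\lambda=1$, $c$ comes from a regular graph, $u_2\le u_0$ and $u_1\le\sqrt{u_0u_2}$. Here $u_0>0$ is an absolute constant.*

*In all other cases (1) holds with $2\lambda^{-2}\sqrt{u_1+u_2}$ added to its right-hand side.*

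Condition (i) does not restrict $u_1$. Condition (ii) does not restrict $N$, and it includes $u_1\le u_2\le u_0$. Together they cover the whole range of [5] when $\lambda=1$. The assumption $\lambda\le1$ is needed: if $\lambda>1$, then (1) fails for small $t$ on every regular graph that is not complete (see the end of Section 4).

For a single family, any fitness is allowed. Start with one type 1, at $x$, and set $u_1=0$. Let $\nu(x)$ be the probability that a type 2 is ever produced. This is the quantity whose asymptotics are computed in [5].

**Theorem 2.** *If $\lambda>0$ and $0<(N-1)u_2\le1+\lambda$, then $\nu(x)\ge\bar\nu$ for every $x$.*

The next result shows that the limit laws in [18] bound the waiting time in every geometry.

**Theorem 3.** *Fix $k\ge2$ and let all types have fitness 1.*

*(a) For all mutation rates, $P(\tau_k>t)\le\bar P(\tau_k>t)+2\sqrt{u_1t}$.*

*(b) If $u_1=\dots=u_k=u$, and $N\to\infty$ and $u\to0$ in any manner, then*
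$$
\sup_c\,\sup_{t\ge0}\,\{P(\tau_k>t)-\bar P(\tau_k>t)\}\to0 .
$$

Finally, turn off mutation and start with one type 1, at $x$. Let $L_m$ be the total time during which there are exactly $m$ type 1's. The time to fixation or extinction is $T=L_1+\dots+L_{N-1}$.

**Theorem 4.** *Let $c$ be irreducible and $\lambda>0$. Let $O$ be either the event of fixation or the event of extinction. If $\varphi\ge0$ is convex and nondecreasing in each coordinate, then*
$$
E_x[\varphi(L_1,\dots,L_{N-1})\mid O]\ \ge\ \bar E[\varphi(L_1,\dots,L_{N-1})\mid O].
$$
*If $c\ne\bar c$, then $E_x[L_m\mid O]>\bar E[L_m\mid O]$ for $2\le m\le N-2$.*

In particular, $E_x[T^p\mid O]\ge\bar E[T^p\mid O]$ for all $p\ge1$. The total birth rate depends only on $m$, so the comparison of means also holds when time is counted in births, as in [3, 19].

**Corollary.** *Let $c$ be irreducible.*

*(a) Start coalescing rate 1 random walks with kernel $c$ from all sites. The mean time until one walk remains is at least $(N-1)^2/N$, with equality only for $c=\bar c$.*

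*(b) In the stationary neutral infinite sites model with mutation rate $u$ per cell, the mean number of mutations carried by exactly $m$ cells is at least its well-mixed value $(N-1)u/m$, for every $1\le m<N$.*

The asymptotics of the coalescence time are known for tori [2] and under mean field conditions [17]. Part (a) requires no assumption on mixing and no limit.

The reasons behind these results are as follows.

(A1) The number of type 1's increases at rate $\lambda b$ and decreases at rate $b$, where $b$ is the size of their boundary. As observed in [5], the geometry only sets the speed of the clock.

(A2) The boundary can be almost twice its well-mixed value, as on a checkerboard, so there is no comparison state by state. However, the site that changes is chosen in proportion to its number of disagreeing neighbors. This favors the changes that remove the most boundary, and so the clock is slow on average.

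(A3) A slow clock gives the type 1's more time to mutate. The probability that they fail to do so is a convex function of that time, so Jensen's inequality goes the wrong way. We instead add to the well-mixed solution a correction that depends on the boundary. This is in the spirit of perturbed test functions [13], except that here the error has a sign.

Section 2 makes (A2) precise. Theorem 4 is proved in Section 3, Theorems 1 and 2 in Sections 4 and 5, and Theorem 3 in Section 6. We do not know whether (1) holds exactly for all parameters with $\lambda\le1$, or whether it holds exactly for $k\ge3$.

## 2. The key to the proof

Let $A$ be the set of type-1 sites and write $c(x,A)=\sum_{y\in A}c(x,y)$. Throughout,
$$
m=|A|,\qquad n=N-m,\qquad b=\sum_{x\notin A}c(x,A),\qquad a=\frac{mn}{N-1},\qquad \epsilon=b-a .
$$
Thus $a$ is the well-mixed boundary and $\epsilon$ is the excess over it. By symmetry, $b(A)=b(A^c)$. Both $a$ and $b$ lie in $[0,\min(m,n)]$, so $\epsilon\le0$ when $m=1$ or $n=1$. We write $A\pm x$ for $A$ with $x$ added or removed.

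**Lemma 1.** *If $0<m<N$, then*
$$
\sum_{x\notin A}c(x,A)\,\epsilon(A+x)\le\Big(1-\frac2n\Big)b\epsilon,\qquad
\sum_{x\in A}c(x,A^c)\,\epsilon(A-x)\le\Big(1-\frac2m\Big)b\epsilon,
$$
*and $\sum_{x\notin A}\epsilon(A+x)\le(n-2)\epsilon$.*

*Proof.* For $x\notin A$, symmetry gives $b(A+x)=b+1-c(x,x)-2c(x,A)$. Also $a(A+x)=1+(1-2/n)a$. Subtracting,
$$
\epsilon(A+x)=\Big(1-\frac2n\Big)\epsilon-2\Big(c(x,A)-\frac bn\Big)-c(x,x). \tag{2}
$$
The numbers $c(x,A)$, $x\notin A$, have average $b/n$. This gives the third inequality. The first follows from
$$
\sum_{x\notin A}c(x,A)\Big(c(x,A)-\frac bn\Big)=\sum_{x\notin A}\Big(c(x,A)-\frac bn\Big)^2\ge0 .
$$
The second is the first applied to $A^c$. $\square$

The generator of the process killed at $\tau_2$ is $\mathcal L=\mathcal V+u_1\mathcal M-u_2m$, where
$$
\begin{aligned}
\mathcal VF(A)&=\lambda\sum_{x\notin A}c(x,A)[F(A+x)-F(A)]+\sum_{x\in A}c(x,A^c)[F(A-x)-F(A)],\\
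\mathcal MF(A)&=\sum_{x\notin A}[F(A+x)-F(A)].
\end{aligned}
$$
By Dynkin's formula,
$$
(\mathcal L-\partial_t)F\le0\quad\text{implies}\quad E_A[F(0,A_t);\tau_2>t]\le F(t,A). \tag{3}
$$

Functions of the size of $A$ will be written as functions of $n$. Define
$$
\begin{aligned}
\Delta f(n)&=f(n+1)+\lambda f(n-1)-(1+\lambda)f(n),\\
\Gamma f(n)&=\Big(1-\frac2m\Big)f(n+1)+\lambda\Big(1-\frac2n\Big)f(n-1)-(1+\lambda)f(n).
\end{aligned}
$$
Let $I=\{2,\dots,N-2\}$. On $I$, the operator $\Gamma$ uses only values in $I$ and is the generator of a killed chain. Since $a(n+1)=1+(1-2/m)a$ and $a(n-1)=1+(1-2/n)a$,
$$
\Delta(af)=a\Gamma f+f(n+1)+\lambda f(n-1). \tag{4}
$$

**Lemma 2.** *Suppose $\Delta h\ge0$ on $\{1,\dots,N-1\}$, $\theta\ge0$, and $\theta=0$ off $I$. Then $F(A)=h(n)+\theta(n)\epsilon(A)$ satisfies*
$$
\begin{aligned}
\mathcal VF&\le a\Delta h+1_I(n)\big\{(a\Gamma\theta+\Delta h)\epsilon+\epsilon^2\,\Gamma\theta\big\},\\
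\mathcal MF&\le n[h(n-1)-h(n)]+1_I(n)\,[(n-2)\theta(n-1)-n\theta(n)]\,\epsilon .
\end{aligned}
$$

*Proof.* The cases $n=0$ and $n=N$, where $a=0$, are immediate. Otherwise $\mathcal Vh=b\Delta h$, and Lemma 1 gives
$$
\mathcal V(\theta\epsilon)\le b\epsilon\,\Gamma\theta,\qquad \mathcal M(\theta\epsilon)\le[(n-2)\theta(n-1)-n\theta(n)]\epsilon .
$$
For $n\in I$, substitute $b=a+\epsilon$. For $n=1$ or $N-1$ we have $\theta(n)=0$, so $\Delta h$, $\Gamma\theta$ and the last bracket are nonnegative. Since $\epsilon\le0$ there, the terms containing $\epsilon$ can be dropped. $\square$

We will choose $\theta$ to cancel the terms linear in $\epsilon$. It then remains to control $\Gamma\theta$, which does not depend on the geometry.

## 3. Proof, part I: Fixation times

*Proof of Theorem 4.* Let $A_0=\{x\},A_1,\dots$ be the jump chain. Whatever the current set is, the next step is up with probability $\lambda/(1+\lambda)$. We can therefore construct the process in three stages.

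First generate the sizes $\omega=(|A_i|)$, whose law does not depend on $c$. Next generate the sets, adding $y$ with probability $c(y,A)/b$ at an up step and removing $y$ with probability $c(y,A^c)/b$ at a down step. Finally let the $i$th holding time be $e_i/[(1+\lambda)b(A_i)]$, where the $e_i$ are independent mean 1 exponentials. Use the same $\omega$ and $e_i$ for the well-mixed model.

By Lemma 1,
$$
E[\epsilon(A_{i+1})\mid\omega]\le\kappa_i\,E[\epsilon(A_i)\mid\omega],
$$
where $\kappa_i$ is $1-2/n$ for an up step and $1-2/m$ for a down step. This factor is nonnegative unless the step leads to absorption. Since $\epsilon(A_0)\le0$, induction gives
$$
E[b(A_i)\mid\omega]\le a(A_i)
$$
at every step before absorption.

Hence $E[1/b(A_i)\mid\omega]\ge1/a(A_i)$, and so $E[L_m\mid\omega,(e_i)]\ge\bar L_m$ for every $m$. The event $O$ is determined by $\omega$. The conditional Jensen inequality now proves the first claim.

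Suppose the means of $L_m$ agree for some $2\le m\le N-2$. Every finite size path in $\{1,\dots,N-1\}$ has positive probability given $O$. So $\epsilon$ has mean 0 at the end of every such path that ends at $m$. The up steps from 2 to $m$ have $\kappa_i>0$. Thus, if the path ends with $1,2,\dots,m$, the mean is already 0 at that visit to 2.

By (2), this forces $c(y,\cdot)=\bar c(y,\cdot)$ for each singleton $\{y\}$ that can precede that visit. The path $1,2,\dots,m$ gives this for $y=x$. Along the path $1,2,1,2,\dots,m$ the second singleton can then be any $y\neq x$. Therefore $c=\bar c$. $\square$

*Proof of the Corollary.* Take $\lambda=1$. By voter model duality, the probability that all walks have coalesced by time $t$ is $\sum_xP_x(\text{fixation by time }t)$. Each site has fixation probability $1/N$. So the coalescence time has the law of $T$ given fixation, with $x$ uniform. For $\bar c$ its mean is
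$$
\sum_{j=2}^N\frac{N-1}{j(j-1)}=\frac{(N-1)^2}{N},
$$
which proves (a).

The mean in (b) is $u\sum_xE_xL_m$. The size walk visits $m$ on average $2(N-m)/N$ times, and in the well-mixed model each visit has mean length $1/(2a)$. Hence $\bar EL_m=(N-1)/(Nm)$. $\square$

## 4. Proof, part II: Two mutations

Put $U=(N-1)u_2$. We start with the problem that does not involve time.

*Proof of Theorem 2.* Let $H(n)$ be the probability that no type 2 is ever produced in the well-mixed model, starting from $n$ type 0's. Then $H(0)=0$, $H(N)=1$ and $a\Delta H=u_2mH$. That is, $\Delta H=UH/n\ge0$. Let $\theta$ vanish off $I$ and solve
$$
a\Gamma\theta-u_2m\theta+\Delta H=0\qquad\text{on }I. \tag{5}
$$
By the maximum principle there is a unique solution, and $\theta\ge0$.

Let $f=H/a$. Since $a(n\pm1)\le n+1$ and $U\le1+\lambda$,
$$
f(n+1)+\lambda f(n-1)\ge\frac{(1+\lambda+U/n)H}{n+1}\ge\frac{UH}{n}=\Delta(af).
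$$
So $\Gamma f\le0$ on $I$, by (4). As $u_2mf=\Delta H$, the function $f$ is a supersolution of (5), and $\theta\le f$. Hence $a\Gamma\theta=u_2m(\theta-f)\le0$.

Lemma 2 now shows that
$$
F=H+\theta\epsilon\quad\text{satisfies}\quad \mathcal VF\le u_2mF. \tag{6}
$$
Thus $F(A_t)\exp(-u_2\int_0^t|A_r|\,dr)$ is a bounded supermartingale. Its limit is $\exp(-u_2\int_0^\infty|A_r|\,dr)$, because $F(\emptyset)=1$ and the integral diverges unless the family dies out. Therefore $1-\nu(x)\le F(\{x\})=1-\bar\nu$. $\square$

We turn to Theorem 1 and write $s=1-\lambda\ge0$. Let $h(t,n)$ be the well-mixed probability that $\tau_2>t$, starting from $n$ type 0's. Let $\theta(t,n)$ vanish off $I$. The two functions are determined by $h(0,\cdot)=1$, $\theta(0,\cdot)=0$ and
$$
\partial_th=a\Delta h+u_1n[h(n-1)-h(n)]-u_2mh, \tag{7}
$$
$$
\partial_t\theta=a\Gamma\theta+u_1[(n-2)\theta(n-1)-n\theta(n)]-u_2m\theta+\Delta h\qquad\text{on }I. \tag{8}
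$$

**Lemma 3.** *For all $t$ and all positive mutation rates,*
$$
0\le n\Delta h\le(U+s)h\quad\text{for }0<n<N,
$$
$$
\theta\ge0\quad\text{and}\quad mn\,\Gamma\theta\le(Um-2\lambda N)\theta\quad\text{on }I.
$$

*Proof of Theorem 1(i).* If $U\le2\lambda$, then $\Gamma\theta\le0$ on $I$. By Lemma 2, (7) and (8), the function $F=h+\theta\epsilon$ satisfies
$$
(\mathcal L-\partial_t)F\le1_I\,\epsilon^2\,\Gamma\theta\le0 .
$$
Since $F(0,\cdot)=1$ and $F(t,\emptyset)=\bar P(\tau_2>t)$, the result follows from (3). $\square$

*Proof of Lemma 3.* We expand in a basis in which the claims follow from inequalities between neighboring coefficients.

*Step 1: the basis.* Every function on $\{0,\dots,M\}$ has a unique expansion
$$
f(n)=\sum_{j=0}^Mf_j\binom nj\lambda^{n-j}.
$$
The $j$th coefficients of $f(n+1)$, $nf(n-1)$ and $nf(n)$ are, respectively,
$$
\lambda f_j+f_{j+1},\qquad jf_{j-1},\qquad jf_j+\lambda jf_{j-1}. \tag{9}
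$$
Put $f_j'=f_{j+1}-sf_j$ and $Rf(n)=n[f(n-1)-f(n)]$. By (9), $f(n+1)-f(n)$ has coefficients $f'_j$, and $Rf$ has coefficients $-jf'_{j-1}$. It follows that
$$
K_if:=(n+i)[f(n+1)-f(n)]+\lambda Rf\quad\text{has coefficients}\quad(j+i)f'_j. \tag{10}
$$
Let $\mu=(N-1)u_1$ and
$$
\mathcal H_if=(M-n)\{K_if-(U-is)f\}+(\mu+i\lambda)Rf .
$$
By (9) and (10), the $j$th coefficient of $\mathcal H_if$ is
$$
(M-j)\{(j+i)f'_j-(U-is)f_j\}-j\{\lambda(j+2i-1)+\mu\}f'_{j-1}+\lambda(U-is)jf_{j-1}. \tag{11}
$$

We will use Nagumo's criterion [15]. A cone defined by finitely many linear inequalities is preserved by a linear differential equation if, at each point of the cone, every inequality that is tight has nonnegative derivative.

*Step 2: the function $h$.* Equation (7) says that $(N-1)\partial_th=\mathcal H_0h$, with $M=N$. Let $\eta_j$ be the coefficients of $h$, and put
$$
d_j=\eta_{j+1}-s\eta_j,\qquad w_j=(U+s(j+1))d_j-(j+1)d_{j+1}.
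$$
Subtract $s$ times (11) at $j$ from (11) at $j+1$. This gives
$$
\begin{aligned}
(N-1)\dot d_j={}&(N-1-j)\{(j+1)d_{j+1}-(U+sj)d_j\}-\{j+\lambda j^2+\mu(j+1)\}d_j\\
&+j\{\lambda(U+s(j-1))+s\mu\}d_{j-1}+U\eta_j .
\end{aligned}
$$
Eliminating $d_{j+1}$ and $d_{j-1}$, we get
$$
(N-1)\dot d_j=-(N-1-j)w_j+C_jw_{j-1}+\Phi_jd_j+U\eta_j, \tag{12}
$$
where $C_0=0$, $C_j\ge0$, and
$$
\Phi_j=s(N-1)-\mu-(1+s)j-\frac{j(\mu U+\lambda sj)}{U+sj}.
$$
Note that $\Phi_j-\Phi_{j+1}\ge1$.

Consider the cone on which $\eta_0\ge0$, $d_j\ge0$ for $j<N$, and $w_j\ge0$ for $j<N-1$. It contains the function 1. On this cone every $\eta_j\ge0$. Moreover $z_j=(U+s)\eta_j-jd_j$ satisfies $z_0\ge0$ and $z_{j+1}=sz_j+w_j$. Hence
$$
jd_j\le(U+s)\eta_j. \tag{13}
$$

We check the criterion. First, $\dot\eta_0=-Nu_2\eta_0$. Next, if $d_j=0$, then either $j=N-1$ or $w_j=0$, so $\dot d_j\ge0$ by (12). Finally, if $w_j=0$, then (12) and (13) give
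$$
\begin{aligned}
(N-1)\dot w_j&\ge(\Phi_j-\Phi_{j+1})(U+s(j+1))d_j+U\{U\eta_j-(j+1)d_j\}\\
&\ge jd_j\Big(s-U+\frac{U^2}{U+s}\Big)=\frac{s^2jd_j}{U+s}\ge0 .
\end{aligned}
$$
So $h$ stays in the cone. Since $n\Delta h=K_0h$ has coefficients $jd_j$, the first assertion follows from (13).

*Step 3: the function $\theta$.* Let $M=N-4$ and $f(n)=\theta(n+2)$. With $f$ and its transforms evaluated at $n-2$,
$$
mn\,\Gamma\theta(n)=(m-2)K_2f+2\lambda Rf-(2n+2\lambda m)f. \tag{14}
$$
Since $2n+2\lambda m=2N-2sm$, equation (8) becomes
$$
(N-1)\partial_tf=\mathcal H_2f-(2N-4s+2\mu+2U)f+(N-1)\Delta h(\cdot+2).
$$

Now put $w_j=(U+s(j+2))f_j-(j+2)f_{j+1}$. Let $\mathcal C$ be the cone on which $f_j\ge0$ for $j\le M$ and $w_j\ge0$ for $j<M$. By (11), the $j$th coefficient of $\mathcal H_2f$ is
$$
-(M-j)w_j+j\Big(\lambda+\frac{s\mu}{U+s(j+1)}\Big)w_{j-1}+\Big(2sM-2j-\frac{\mu Uj}{U+s(j+1)}\Big)f_j .
$$
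This has the form (12) without its last term, and the coefficient of $f_j$ decreases in $j$. The same check shows that the flow of $\mathcal H_2$ preserves $\mathcal C$.

By (9), $\Delta h(\cdot+1)$ has coefficients $d_{j+1}$, so $\Delta h(\cdot+2)$ has coefficients $\lambda d_{j+1}+d_{j+2}$. Step 2 gives $d_{j+1}\le(s+U/(j+1))d_j$. Hence the sequences $(d_{j+1})$ and $(d_{j+2})$ both lie in $\mathcal C$. By variation of constants, $f\in\mathcal C$ for all $t$.

In particular $\theta\ge0$. Also $K_2f\le Uf$ by (10), since $w_j=Uf_j-(j+2)f_j'$. By (9) we have $\lambda f(n-1)\le f(n)$, so $\lambda Rf(n)\le snf(n)$. Putting these into (14),
$$
mn\,\Gamma\theta\le\{U(m-2)+2s(n-2)-2n-2\lambda m\}\theta\le(Um-2\lambda N)\theta.\qquad\square
$$

*Proof of the last assertion of Theorem 1.* We may assume $U>2\lambda$, so that $U+s\le U/\lambda$. Since $(\mathcal L-\partial_t)h=\epsilon\Delta h$,
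$$
P(\tau_2>t)-\bar P(\tau_2>t)=E\int_0^{t\wedge\tau_2}\epsilon(A_r)\,\Delta h(t-r,n_r)\,dr. \tag{15}
$$
From $b\le\min(m,n)$ we get $\epsilon/n\le2m(m-1)/[N(N-1)]$. By Lemma 3, the integrand is at most $2u_2m(m-1)/(\lambda N)$. So (15) is at most $2E(X-1)/(\lambda N)$, where $X$ is the number of type 1's just before $\tau_2$.

The drift of $m(m-1)$ is at most $2(1+Nu_1)m$, and $E\int_0^{\tau_2}u_2m\,dr=1$. Therefore
$$
(E(X-1))^2\le EX(X-1)\le2(1+Nu_1)/u_2 .
$$
Using $Nu_2>2\lambda$ gives the stated bound. $\square$

Formula (15) holds for every $\lambda$, and it explains the restriction $\lambda\le1$. On a regular graph, let $\Sigma=\sum_{x,y}(c(x,y)-\bar c(x,y))^2$. For small times,
$$
\Delta h(t,n)=(1-\lambda)u_2t+O(t^2),\qquad E[\epsilon(A_r);\tau_2>r]=-\lambda u_1\Sigma r^2+O(r^3).
$$
The leading term in the second formula comes from a mutation followed by a birth. Since $\epsilon(A_r)\neq0$ has probability $O(r^2)$, the difference in (15) equals $\lambda(\lambda-1)u_1u_2\Sigma\,t^4/12+O(t^5)$. This is positive for small $t$ when $\lambda>1$ and $c\ne\bar c$.

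## 5. Proof, part III: Large populations

Here we prove Theorem 1(ii). We may assume that $U>2$ and that the degree is $D<N-1$. Put $\zeta=\sqrt{u_2}$. Then $N>2/u_0$ and $N\zeta\ge\sqrt N$, so for small $u_0$ exponentials in $N\zeta$ dominate powers of $N$. In this section $C$ and $c_0$ are positive absolute constants.

Now $\Gamma\theta$ may be positive. We will make the correction convex in $\epsilon$, which works unless nearly all cells are of type 1. The error from those states is then absorbed by the variance term discarded in Lemma 1.

*Step 1: estimates on $\theta$.* Since $\lambda=1$, the functions $h$, $\Delta h(\cdot+1)$ and $f=\theta(\cdot+2)$ are nonnegative combinations of binomial coefficients. So they are nondecreasing and convex. Let $\beta(t)=\theta(t,N-2)$, the maximum of $\theta$. We claim that on $I$
$$
\Gamma\theta\le U\theta/n,\qquad(2-u_1)\theta\le\Delta h,\qquad \theta(n-1)\ge(1-2\zeta)\theta(n)\ \text{ if }n\ge N/2. \tag{16}
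$$

The first inequality is in Lemma 3. For the second, apply $\Delta$ to (7) and use (4). One finds that $p=\Delta h$ solves (8) with the source $\Delta h$ replaced by
$$
p(n+1)+(1+u_1)p(n-1)-u_1p(n)+u_2[h(n+1)-h(n-1)]\ \ge\ (2-u_1)p(n).
$$
The maximum principle gives the claim.

For the third, $f\in\mathcal C$ gives $jf_j\le Uf_{j-1}$, so $\sum_jj^2f_j\binom nj\le Unf(n)$. By the Cauchy–Schwarz inequality,
$$
n[f(n)-f(n-1)]=\sum_jjf_j\binom nj\le\sqrt{Un}\,f(n),
$$
and $\sqrt{U/n}\le2\zeta$ for $n\ge N/4$.

Inserting (16) into (8) at $n=N-2$, and using $Nu_2>2$, we obtain
$$
\beta'\ge-\Big(\frac2{N-1}+4\zeta+3u_1+2u_2+2Nu_1\zeta\Big)\beta\ge-C\sqrt{u_0}\,Nu_2\,\beta. \tag{17}
$$

*Step 2: a convex correction.* Let $\psi(z)=2(e^{z/2}-1)$, $F=h+\theta\,\psi(\epsilon)$ and $\kappa_j=1-2/j$. Put
$$
\sigma_0^2=\sum_{x\notin A}\Big(c(x,A)-\frac bn\Big)^2,\qquad \sigma_1^2=\sum_{x\in A}\Big(c(x,A^c)-\frac bm\Big)^2 .
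$$
On $[0,1]$, the function $y\mapsto(y+u_1)e^{b/n-y}$ has second derivative at most $-1/6$. So (2) and Taylor's formula give
$$
\sum_{x\notin A}(c(x,A)+u_1)\,\psi(\epsilon(A+x))\le(b+u_1n)\psi(\kappa_n\epsilon)-\tfrac16e^{\kappa_n\epsilon/2}\sigma_0^2 .
$$
The same bound holds for removals, with $m$, $\sigma_1$, $0$ in place of $n$, $\sigma_0$, $u_1$. By convexity, $\psi(\kappa z)\le\kappa\psi(z)$ for $0\le\kappa\le1$. Using (7) and (8), we get for $n\in I$
$$
(\mathcal L-\partial_t)F\le-[\psi(\epsilon)-\epsilon]\Delta h+\epsilon\psi(\epsilon)\Gamma\theta-b\,\theta(n+1)J-S, \tag{18}
$$
where
$$
J=\kappa_m\psi(\epsilon)-\psi(\kappa_m\epsilon)\ge0,\qquad
S=\tfrac16\big\{\theta(n-1)e^{\kappa_n\epsilon/2}\sigma_0^2+\theta(n+1)e^{\kappa_m\epsilon/2}\sigma_1^2\big\}.
$$
For $n=1$ or $N-1$ we have $\epsilon=0$, and the left side of (18) is at most $-S$. For $n=0$ or $N$ it is 0.

Suppose that $n\in I$ and $n\ge u_2^{1/3}N$, so $\Gamma\theta\le u_2^{2/3}\theta$. There are two cases.

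- If $\epsilon\le4$, then $0\le\epsilon\psi(\epsilon)\le C[\psi(\epsilon)-\epsilon]$. Since $\theta\le\Delta h$, half of the first term in (18) absorbs the second.
- If $\epsilon>4$, then $m\ge\epsilon>4$ and $b\ge a\ge u_2^{1/3}m$. The logarithmic derivative of $\psi(z)/z=\int_0^1e^{zr/2}dr$ is at least $1/4$ for $z>0$. Hence
$$
J\ge\kappa_m\psi(\epsilon)(1-e^{-\epsilon/2m})\ge\epsilon\psi(\epsilon)/(8m).
$$
Since $\theta(n+1)\ge\theta(n)$, the third term in (18) absorbs the second.

In both cases
$$
(\mathcal L-\partial_t)F\le-\tfrac12[\psi(\epsilon)-\epsilon]\Delta h-S\le0\qquad\text{if }u_2^{1/3}N\le n<N. \tag{19}
$$
For the remaining states we use $-n\le\epsilon\le n^2/N$ and (16) to get
$$
(\mathcal L-\partial_t)F\le2N\beta\exp(u_2^{2/3}N)\qquad\text{if }n<u_2^{1/3}N. \tag{20}
$$

*Step 3: strictness in (19).* Take $x\notin A$ and $y\in A$. Then
$$
c(x,A)+c(y,A^c)-\frac N{N-1}=\Big(c(x,A)-\frac bn\Big)+\Big(c(y,A^c)-\frac bm\Big)+\Big(\frac1m+\frac1n\Big)\epsilon .
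$$
The number $c(x,A)+c(y,A^c)$ is a multiple of $1/D$, and $D<N-1$. So the left side has absolute value at least $N^{-2}$, and
$$
\sigma_0^2+\sigma_1^2+\epsilon^2\ge c_0N^{-4}.
$$
Note that $\sigma_1=0$ when $m\le2$, and that $\psi(z)-z\ge c_0\min(z^2,1)$. By (19), (16) and the monotonicity of $\theta$,
$$
(\mathcal L-\partial_t)F\le-c_0N^{-4}\theta(n-1)\le-c_0N^{-4}\beta e^{-N\zeta/25}\qquad\text{if }1\le m\le N/100. \tag{21}
$$

*Step 4: a barrier.* Let
$$
B(t,A)=\beta(t)\,e^{m\zeta/2-N\zeta/4}\,1\{m\ge2\}.
$$
For $m\ge2$, the bound $b\le m$ and (17) give
$$
(\mathcal L-\partial_t)B\le\big(m\zeta^2/2+Nu_1\zeta-u_2m+C\sqrt{u_0}\,Nu_2\big)B\le u_2\Big(\frac N{200}-\frac m2\Big)B .
$$
We compare this with the bounds on $F$.

- At $m=0$, $(\mathcal L-\partial_t)B=0$.
- For $1\le m\le N/100$, it is at most $CN\beta e^{-N\zeta/5}$, which (21) absorbs.
- For $m>N/100$ it is nonpositive.
- When $n<u_2^{1/3}N$, it is at most $-\tfrac12\beta e^{N\zeta/5}$, which absorbs (20).

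Thus $(\mathcal L-\partial_t)(F+B)\le0$ everywhere. The function $F+B$ equals 1 at $t=0$ and equals $\bar P(\tau_2>t)$ at $A=\emptyset$. Now (3) completes the proof of Theorem 1. $\square$

## 6. Proof, part IV: More than two mutations

Let $m_j$ be the number of cells of type $j$. Now $\mathcal L$ denotes the generator killed at $\tau_k$, and (3) holds with $\tau_k$ in place of $\tau_2$. We use the product functions familiar from branching processes. For $0=y_0\le y_1\le\dots\le y_{k-1}<y_k=1$, put
$$
g=\prod_{j<k}(1-y_j)^{m_j},\qquad Q=\sum_{j<k}\frac{m_jy_j^2}{1-y_j},\qquad Z=\sum_{j<k}m_ju_{j+1}\frac{y_{j+1}-y_j}{1-y_j}.
$$
Mutations contribute $-Zg$ to $\mathcal Lg$. A replacement between types $i<j$ multiplies $g$ by $r=(1-y_i)/(1-y_j)$ or by $1/r$, at equal rates. The sum over $i$ of these rates is at most $m_j$, and $r+1/r-2\le y_j^2/(1-y_j)$, with equality for $i=0$. Hence
$$
\mathcal Lg\le(Q-Z)g. \tag{22}
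$$

*Proof of Theorem 3(a).* For $1\le j<k$, let $y_j(0)=0$ and
$$
y_j'=u_{j+1}(y_{j+1}-y_j)-y_j^2-u_1y_1(1-y_j).
$$
The ordering of the $y_j$ is preserved. Indeed, $y_1'\ge0$ when $y_1=0$, $y_{j+1}'\ge y_j'$ when $y_{j+1}=y_j$, and $y_{k-1}'=-1$ when $y_{k-1}=1$.

The function $f=g\exp(-Nu_1\int_0^ty_1)$ satisfies $\partial_tf=(Q-Z)f$. By (22),
$$
P(\tau_k>t)\le z:=\exp\Big(-Nu_1\int_0^ty_1\Big).
$$

We may assume $0<\delta:=\sqrt{u_1t}<1$. Let $p=1/(1-\delta)$. We have $r^p-1\ge p(r-1)$ and $r^p+r^{-p}-2\ge p^2(r+1/r-2)$. In the well-mixed model, keeping only the replacements that involve type 0 gives
$$
(\bar{\mathcal L}-\partial_t)f^p\ge p\,(pm_0/N-1)\,Qf^p .
$$
This is nonnegative as long as $N-m_0\le\delta N$. By Doob's inequality, that condition fails before time $t\wedge\tau_k$ with probability at most $u_1t/\delta=\delta$. Optional stopping gives $z^p\le\bar P(\tau_k>t)+\delta$. Finally, $z-z^p\le1-1/p=\delta$. $\square$

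*Proof of Theorem 3(b).* Let $q_j=u^{1-2^{-(k-j)}}$. Then $q_j^2=uq_{j+1}$ and $u\ll q_1\ll\dots\ll q_k=1$. Take any sequence of kernels, and pass to a subsequence along which each $Nq_j$ converges in $[0,\infty]$. Let $\ell<k$ be the largest index with a finite limit, and let $\ell=0$ if there is none.

When $\ell\ge1$, put $\gamma=\lim N^2q_\ell^2$. Theorems 2 and 3 of [18] state that, in the well-mixed model,
$$
u\tau_k\Rightarrow S_{\ell-1}+Y_{\rho(\gamma)},\qquad \rho(\gamma)=\sum_{i\ge0}\frac{\gamma^i}{(i!)^2}\Big/\sum_{i\ge0}\frac{\gamma^i}{i!\,(i+1)!}. \tag{23}
$$
Here $S_j$ is a sum of $j$ independent mean 1 exponentials, and $Y_\alpha$ is an independent exponential with rate $\alpha$. (In [18] a cell may replace itself. This changes the time scale by a factor $1-1/N$ and does not affect the limit.)

*Step 1: the types above $\ell$.* Fix $0<\delta<1/4$. Take $y_j=0$ for $j\le\ell$ and $y_j=(1-\delta)q_j$ for $\ell<j<k$. Let $A$ be the set of cells of type at least $\ell$, with $m=|A|$ and $n=N-m$ as before. Put $w=uq_{\ell+1}$. For large $N$, (22) gives
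$$
\mathcal Lg\le-\Big\{(1-\delta)wm_\ell+\frac\delta2\sum_{j>\ell}q_j^2m_j\Big\}g\le-\frac{wm}2\,g. \tag{24}
$$

Let $T=(uq_1)^{-1/2}$, so that $1/q_1\ll T\ll1/u$. For $\ell<j<k$, replace $y_j$ by a function that is 0 until time $(k-1-j)T$, rises linearly to $y_j$ at time $(k-j)T$, and then stays constant. While it rises, $y_{j+1}$ is already at its final value, and the slope is $o(q_j^2)$. The resulting product is therefore a supersolution, and it equals 1 at time 0. By (3), from any configuration, the probability that $\tau_k>kT$ is at most $g$.

Write $g_t$ for the value of $g$ at time $t$, with $g_t=0$ after $\tau_k$. We have shown that
$$
P(\tau_k>t+kT)\le Eg_t. \tag{25}
$$
By (24), $\int_0^\infty E[|A_t|g_t]\,dt\le2/w$. So for each $x\ge0$ there is a time $t\in[x/u,(x+\delta)/u]$ with
$$
\frac{E[|A_t|g_t]}N\le\frac2{\delta Nq_{\ell+1}}\to0. \tag{26}
$$

If $\ell=0$, then $|A_t|=N$, so (25) and (26) show that $u\tau_k\to0$ in probability. Together with part (a), this proves the result in that case. From now on $\ell\ge1$, so $w=q_\ell^2$ and $Nu\to0$.

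*Step 2: type $\ell$.* Let $F=H+\theta\epsilon$ be the function in (6), with $\lambda=1$ and with $u_2$ replaced by $v=(1-2\delta)w$. Since $v=O(N^{-2})$, the hypothesis of Theorem 2 holds for large $N$.

The solution of $n\Delta H=(N-1)vH$ with $H(0)=0$ is proportional to
$$
\sum_{i\ge1}\frac{((N-1)v)^{i-1}}{(i-1)!}\binom ni .
$$
Hence $\alpha:=N[1-H(N-1)]\to\rho((1-2\delta)\gamma)$.

By convexity, $1-\alpha m/N\le H\le n/N$. It follows that $\Delta H\le v$. Since $a\Gamma1\le-2$, equation (5) gives $\theta\le v/2$. Therefore
$$
|\theta\epsilon|\le vm/2,\qquad 0\le H(n-1)-H(n)+\alpha/N\le vm. \tag{27}
$$

*Step 3: the types below $\ell$.* For $i<\ell$, let $\phi_i(t)=P(S_{\ell-1-i}+Y_\alpha>ut)$, and write $\phi=\phi_{\ell-1}=e^{-\alpha ut}$. Then $\phi_i\ge\phi$, and $\phi_i'=u(\phi_{i+1}-\phi_i)$ for $i<\ell-1$. Define
$$
W=\delta+\sum_{i<\ell}\frac{m_i}N(\phi_i-\phi)+\phi F(A).
$$
For large $N$ we have $W\ge\delta/2$. Changing one cell changes $W$ by at most $C/N$, where $C$ now denotes a constant independent of $N$. We claim that $(\mathcal L-\partial_t)(Wg)\le0$.

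Each $m_i$ is a martingale under replacements. So by (6), replacements contribute at most $vmW$ to the drift of $W$. Mutations, together with $-\partial_t$, contribute
$$
u\phi\Big\{\alpha\Big(F-\frac nN\Big)+\sum_{x\text{ of type }\ell-1}\Big[F(A+x)-F(A)+\frac\alpha N\Big]\Big\}.
$$
This vanishes when $m=0$, and by (27) it is at most $CNuvm$.

The only jumps that change both $W$ and $g$ are replacements between a type below $\ell$ and a type $j>\ell$. Their cross terms add at most $(Cg/N)\sum_{j>\ell}q_jm_j$. Combining these bounds with (24),
$$
\frac{(\mathcal L-\partial_t)(Wg)}g\le-W\Big\{\delta wm_\ell+\frac\delta4\sum_{j>\ell}q_j^2m_j\Big\}+CNuvm+\frac CN\sum_{j>\ell}q_jm_j .
$$
This is nonpositive for large $N$, because $Nu\to0$ and $Nq_j\to\infty$ for $j>\ell$. The claim follows.

At $t=0$ we have $W=\delta+F\ge1-\alpha m/N$. When all cells are of type 0, $Wg=\delta+\phi_0(t)$. So (3) gives
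$$
Eg_t\le\delta+\phi_0(t)+\alpha E[|A_t|g_t]/N .
$$
Use (25) and (26), and let $N\to\infty$ and then $\delta\to0$. For every $x>0$ we obtain
$$
\limsup P(u\tau_k>x)\le P(S_{\ell-1}+Y_{\rho(\gamma)}>x).
$$
By (23), the right side is $\lim\bar P(u\tau_k>x)$. The limit is continuous and all of these functions are monotone, so the comparison is uniform in $x$. $\square$
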